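\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\ $\square$\medskip}
\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{lemma}{LEMMA}

\begin{document}

\begin{center}
{\Large\bf COHOMOLOGY AND INVARIANT POLYNOMIALS\\[1mm]
OF LIE ALGEBRAS OF SKEW ELEMENTS}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the homology and the invariant polynomials of the Lie algebra of
skew elements of any unital algebra with involution, in characteristic zero,
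which has no matrix representation. They are freely generated by dihedral
homology and by traces respectively, and the hypothesis is necessary for the
first statement.
\end{abstract}

\section{Introduction: The Lie algebra of an algebra with involution}

Throughout, $\K$ is a field of characteristic zero and $\cA$ is a unital
associative $\K$-algebra with a $\K$-linear involution $a\mapsto a^*$. The skew
elements
$$\fo(\cA)=\{a\in\cA\mid a^*=-a\}$$
form a Lie algebra. All the classical series are obtained in this way. Matrix
algebras give the orthogonal and the symplectic Lie algebras. A complex
$*$-algebra, regarded over $\mathbb R$, gives its unitary Lie algebra. The
algebra $\cB\times\cB^{op}$ with the exchange involution gives the commutator
Lie algebra $\cB_{Lie}$ of an arbitrary unital algebra $\cB$.

We equip $M_N(\cA)$ with the involution $(a_{ij})^*=(a_{ji}^*)$ and set
$\fo_N(\cA)=\fo(M_N(\cA))$. The unions along the corner inclusions are
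denoted by $M_\infty(\cA)$ and $\fo_\infty(\cA)$. The formula
$$\omega(a_0,a_1,\dots,a_n)=(-1)^{n(n+1)/2}(a_0^*,a_n^*,\dots,a_1^*)$$
defines an involution of the Hochschild complex and of the cyclic complex of
$\cA$. Its $(-1)$-eigenspace in the cyclic homology $HC_n(\cA)$ is the
{\it skew-dihedral homology} $HD^-_n(\cA)$, see \cite[\S 5.2]{L}. With $\tr$
the generalized trace, the chain map
$$x_0\wedge\dots\wedge x_n\mapsto\sum_{\pi\in S_n}\varepsilon(\pi)
\tr(x_0,x_{\pi(1)},\dots,x_{\pi(n)})$$
sends $H_{n+1}(\fo_\infty(\cA))$ to $HD^-_n(\cA)$. It extends to a map of
graded coalgebras
$$\Theta:H_*(\fo_\infty(\cA))\longrightarrow\Lambda(HD^-_{*-1}(\cA)),$$
where $\Lambda$ is the graded symmetric algebra. The theorem of Loday and
Procesi \cite{LP}, \cite[\S 10.5]{L} states that $\Theta$ is an isomorphism.
For the exchange involution it is the theorem of Loday, Quillen and Tsygan
\cite{LQ}, \cite{T}.

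These theorems rest on the invariant theory of the scalar matrices, so they
describe $\fo_N(\cA)$ only in degrees which are small compared with $N$. In
infinite dimension, the complete computations for $\fo(\cA)$ itself that we
have found in the literature concern algebras which contain large matrix
algebras, such as the generalized Jacobi matrices \cite{FT1}, \cite{FI}. An
algebra of differential operators has no zero divisors, and the method does not
apply to it. Its Lie algebra cohomology was the subject of conjectures of Feigin
\cite{F} and Shoikhet \cite{Sh}, who singled out the lack of a main theorem of
invariant theory. On the other hand, Dubois-Violette and Masson \cite{DM}
identified the basic cohomology $H_B(\cB)$ of a unital algebra with the
algebra of invariant polynomials on $\cB_{Lie}$. They proposed to relate it to
the cohomology of $\cB_{Lie}$ so as to reach the primitive parts. As is pointed
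out in \cite{D}, neither of these two cohomologies is Morita invariant, in
contrast with cyclic cohomology.

There is indeed an obstruction to the computation of $H_*(\fo(\cA))$ by
$\Theta$. Call {\it matrix representation} of $\cA$ a unital homomorphism
$\cA\to M_d(F)$, where $d\geq 1$ and $F$ is a field containing $\K$. No
compatibility with the involution is required.

\begin{proposition}
If $\cA$ has a matrix representation, then the map
$H_*(\fo(\cA))\to H_*(\fo_\infty(\cA))$ is not surjective.
\end{proposition}

\pf Compose the character of the representation with a $\K$-linear form on $F$
taking $1$ to $1$. This gives a trace $\tau$ on $\cA$ with $\tau(1)=d$. For
$n\equiv 3\bmod 4$, the form
$\sum_\pi\varepsilon(\pi)\,\tau(\tr x_{\pi(1)}\cdots x_{\pi(n)})$ is an
$n$-cocycle of $\fo_\infty(\cA)$. It is not exact, because on $\fo_N(\K)$ with
$N$ large it is $d$ times a primitive generator. For $n\geq 2d$ it vanishes on
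$\fo(\cA)$ by the Amitsur--Levitzki identity.\fin

This obstruction is absent for a large class of algebras.

\begin{proposition}
The algebra $\cA$ has no matrix representation if and only if none of its
simple quotients is finite-dimensional over its center.
\end{proposition}

\pf A simple quotient of the image of a matrix representation satisfies a
polynomial identity, so it is finite-dimensional over its center by
Kaplansky's theorem \cite{R}. Conversely, the regular representation of such a
quotient is a matrix representation.\fin

The class contains every simple algebra of infinite dimension over its center,
for instance the algebra of differential operators on a connected smooth affine
variety of positive dimension, or a simple quantum torus. It contains every
unital $C^*$-algebra without finite-dimensional representation, since maximal
ideals are then closed. It also contains every algebra which has a member of
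the class as a unital subalgebra.

Section 2 shows that Proposition 1 is the only obstruction, whatever the
involution. Section 3 computes the invariant polynomials and their
transgression. We do not compute these objects for algebras which have matrix
representations.

\section{Computation of the homology for algebras without matrix
representations}

The Lie algebra $\fo(\cA)$ acts on $\cA$ by commutators, and therefore on the
tensor powers of $\cA$. Our main result is the following.

\begin{theorem}
Assume that $\cA$ has no matrix representation. For every $p\geq 0$ the
corner inclusion induces an isomorphism
$$H_*(\fo(\cA),\cA^{\otimes p})\simeq
H_*(\fo_\infty(\cA),M_\infty(\cA)^{\otimes p}).$$
In particular $\Theta$ induces an isomorphism of graded coalgebras
$$H_*(\fo(\cA))\simeq\Lambda(HD^-_{*-1}(\cA)).$$
\end{theorem}

Thus, if the spaces $HD_n^-(\cA)$ are finite-dimensional, $H^*(\fo(\cA))$ is a
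free graded commutative algebra. Its generators are the antisymmetrizations
of cyclic cocycles which represent a basis of the duals of these spaces.

Here is the idea of the proof. A row $u=(u_1,\dots,u_N)$ of elements of $\cA$
with $u_i^*u_j=\delta_{ij}$ and $u_1=1$ would give a retraction
$x\mapsto uxu^*$ of $M_N(\cA)$ onto $\cA$. No such row exists for $N\geq 2$.
However, chains of a given degree involve only polynomials of bounded degree
in $u$, so it is enough to imitate such a row by an average with weights in
$\K$. Averages of this kind are known in proof complexity as designs
\cite{B}. In that subject, the pigeonhole principle and the equation $XY=1$ for
rectangular matrices are examples of contradictions which are invisible in low
degree, see \cite{Ri}, \cite{GGRT}.

A {\it virtual point} of a vector space $X$ is a finitely supported function
$q:X\to\K$ with $\sum_x q(x)=1$. We speak of it as of a random element $x$ of
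$X$, and we write $\E[f(x)]=\sum_xq(x)f(x)$. A polynomial map of degree
$\leq D$ is a map $x\mapsto\sum_{n\leq D}f_n(x^{\otimes n})$ with the $f_n$
linear. Its expectation depends only on the {\it moments}
$\E[x^{\otimes n}]$, $n\leq D$. By scaling and polarization, the vectors
$(1,x,\dots,x^{\otimes D})$ span the symmetric tensors of degree $\leq D$.
Hence any symmetric tensors $\mu_0=1,\mu_1,\dots,\mu_D$ are the moments of a
virtual point.

For $a\neq b$ define the {\it contraction}
$c_{ab}:\cA^{\otimes n}\to\cA\otimes\cA^{\otimes(n-2)}$ by
$$c_{ab}(x_1\otimes\dots\otimes x_n)=x_a^*x_b\otimes
\bigotimes_{i\neq a,b}x_i .$$
Note that $c_{ba}$ is $c_{ab}$ followed by the involution of the first factor.

Let $h=h^*\in\cA$. An {\it $h$-frame of length $N$ and order $D$} is a virtual
point $v=(v_1,\dots,v_N)$ of $\cA^N$ such that
$$\E[(v_i^*v_j-\delta_{ij}h)\otimes f(v)]=0$$
for all $i,j$ and all polynomial maps $f$ of degree $\leq D$. For
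$j=(j_1,\dots,j_n)$ put $\mu_n(j)=\E[v_{j_1}\otimes\dots\otimes v_{j_n}]$. The
condition then reads
\begin{equation}
c_{ab}\,\mu_n(j)=\delta_{j_aj_b}\,h\otimes\mu_{n-2}((j_i)_{i\neq a,b}),
\qquad a\neq b,\quad n\leq D+2.\label{frame}
\end{equation}
So a frame is obtained from any solution of (\ref{frame}) with $\mu_0=1$ which
is symmetric under simultaneous permutations of the factors and the indices.

Frames will be used through the following {\it substitution rule}. Let $\cF$
be the free algebra with involution on letters ${\bf v}_1,\dots,{\bf v}_N$, a
symmetric letter ${\bf h}$, and possibly further letters called constants. Let
$\cJ$ be the ideal generated by the
${\bf v}_i^*{\bf v}_j-\delta_{ij}{\bf h}$.

\begin{quote}
{\it If $f\in\cF^{\otimes n}$ vanishes in $(\cF/\cJ)^{\otimes n}$, there is an
integer $D$, depending only on $f$, such that $\E[f(v)]=0$ in $\cA^{\otimes n}$
for every $\cA$, every $h$, all values of the constants, and every $h$-frame
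$v$ of length $N$ and order $D$.}
\end{quote}

\noindent Indeed $f$ is a finite sum of pure tensors, each having a factor of
the form $g({\bf v}_i^*{\bf v}_j-\delta_{ij}{\bf h})g'$. The value of such a
tensor is the image under a fixed linear map of
$(v_i^*v_j-\delta_{ij}h)\otimes f'(v)$, where $f'$ is polynomial of degree
bounded in terms of $f$. For $1$-frames the same rule holds with $1$ in place
of the letter ${\bf h}$.

We first construct frames for particular elements $h$. For $t=t^*\in\cA$, let
$I_m(t)$ be the two-sided ideal generated by the Capelli expressions
\begin{equation}
\sum_{\pi}\varepsilon(\pi)\,t^{\pi(0)}y_1t^{\pi(1)}y_2\cdots y_mt^{\pi(m)},
\qquad y_1,\dots,y_m\in\cA,\label{capelli}
\end{equation}
where $\pi$ runs over the permutations of $\{0,\dots,m\}$. This ideal is stable
under the involution. The next proof separates the powers of $t$ by two-sided
multiplications and kills contractions by differences of copies of $t$. Both
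devices come from the theory of functional identities \cite{BCM}.

\begin{proposition}
For all $N$ and $D$ there is an integer $m$ with the following property. For
every $\cA$, every $t=t^*\in\cA$ and every $h=h^*\in I_m(t)$, there is an
$h$-frame of length $N$ and order $D$.
\end{proposition}

\pf Choose $L$ with $2L\geq D+2$ and put $m=4L$. Expression (\ref{capelli}) is
multilinear and alternating in the $m+1$ arguments $1,t,\dots,t^m$. If we
replace the argument $t^i$ by a variable $x$, we get an operator
$x\mapsto\sum_\alpha a_\alpha xb_\alpha$ which sends $t^i$ to (\ref{capelli})
and kills the other $t^j$, $j\leq m$. Such operators can be added and
multiplied on both sides. Hence for $i=1,\dots,L$ there is a tensor
$\beta_i=\sum_\alpha a_\alpha^*\otimes b_\alpha$ with
\begin{equation}
\sum_\alpha a_\alpha f(t)b_\alpha=f(i)\,h
\quad\mbox{for all } f\in\K[T] \mbox{ of degree }\leq m.\label{beta}
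\end{equation}
Consider the polynomial in $2L$ commuting variables
$$\Pi=\prod_{1\leq i<j\leq L}\ \prod_{\sigma,\sigma'\in\{0,1\}}
\frac{T_{i\sigma}-T_{j\sigma'}}{i-j}.$$
For $S\subset\{1,\dots,L\}$, let $\Pi_S$ be obtained by setting
$T_{i0}=T_{i1}=i$ for $i\notin S$. Define
$$\gamma_S=\Pi_S\cdot\bigotimes_{i\in S}\beta_i .$$
Here the factors are indexed by $S\times\{0,1\}$, and $T_{i\sigma}$ acts as left
multiplication by $t$ on the factor $(i,\sigma)$. We have
$\gamma_\emptyset=1$.

Since $(tx)^*y=x^*(ty)$, a contraction of two factors kills the image of the
difference of the corresponding variables. Thus the contraction of $\gamma_S$
in the factors $(i,\sigma)$ and $(j,\sigma')$ vanishes for $i\neq j$. The total
degree of $\Pi$ in $T_{i0},T_{i1}$ is less than $m$. By (\ref{beta}), the
contraction of $\gamma_S$ in $(i,0)$ and $(i,1)$ is therefore
$h\otimes\gamma_{S\setminus i}$. As $h^*=h$, this holds in either order.

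Put $\mu_n=0$ for odd $n$, and for $r\leq L$ put
$$\mu_{2r}(j)=\frac{(L-r)!}{2^r\,L!}\sum_{|S|=r}\ \sum_{\pi}\pi\cdot\gamma_S .$$
The inner sum runs over the bijections $\pi:S\times\{0,1\}\to\{1,\dots,2r\}$
such that $j_{\pi(i,0)}=j_{\pi(i,1)}$ for all $i\in S$, and $\pi$ acts by
placing the factors. This family is symmetric and $\mu_0=1$. A term survives
$c_{ab}$ only if $\{a,b\}=\{\pi(i,0),\pi(i,1)\}$ for some $i$, which forces
$j_a=j_b$. In that case each term of $\mu_{2r-2}$ is obtained $2(L-r+1)$ times,
according to the choice of $i$ and of the order. This proves
(\ref{frame}).\fin

We shall have to solve equations like (\ref{frame}) while prescribing some of
the moments. Let $S$ be a finite ordered set and let $X_a$, $a\in S$, be vector
spaces. Suppose that a bilinear map $X_a\times X_b\to Y_e$ is given for each
pair $e=\{a<b\}$. Write $X_S=\bigotimes_{a\in S}X_a$. As above there are
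contractions $c_e:X_S\to Y_e\otimes X_{S\setminus e}$. A family of elements
$\tau_e\in Y_e\otimes X_{S\setminus e}$ is called {\it compatible} if
$c_f\tau_e=c_e\tau_f$ in $Y_e\otimes Y_f\otimes X_{S\setminus(e\cup f)}$
whenever $e$ and $f$ are disjoint. The contractions of an element of $X_S$ form
a compatible family.

\begin{proposition}
Assume that for every pair $e$, every $d\in Y_e$ and every
$w\in X_{S\setminus e}$ there is $x\in X_S$ such that
\begin{itemize}
\item $c_ex=d\otimes w$,
\item $c_fx=0$ for all $f\neq e$ which meet $e$,
\item $c_fx=0$ for all $f$ disjoint from $e$ with $c_fw=0$.
\end{itemize}
Then every compatible family is the family of contractions of an element of
$X_S$.
\end{proposition}

\pf Suppose that $c_fx=\tau_f$ for all $f$ in a set $\Gamma$ of pairs, and let
$e\notin\Gamma$. Write $\tau_e-c_ex=\sum_i d_i\otimes w_i$ with the $d_i$
linearly independent. If $f\in\Gamma$ is disjoint from $e$, then
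$c_f(\tau_e-c_ex)=c_e(\tau_f-c_fx)=0$, so $c_fw_i=0$ for all $i$. Add to $x$
the elements which the hypothesis attaches to the $(d_i,w_i)$. The result
solves the equations for $\Gamma\cup\{e\}$, and we conclude by induction.\fin

To check this hypothesis in $\cA$, one must make room for two new factors
orthogonal to a given tensor. Let $d\in\cA$. A {\it room of order $D$ for $d$}
is a sequence of tensors $\rho_n\in\cA^{\otimes n}\otimes\cA\otimes\cA$,
$0\leq n\leq D$, with factors indexed by $1,\dots,n,z,z'$, such that
\begin{equation}
\begin{array}{ll}
c_{ab}\,\rho_n=1\otimes\rho_{n-2}&\quad(1\leq a<b\leq n),\\[1mm]
c_{az}\,\rho_n=0,\quad c_{az'}\,\rho_n=0&\quad(1\leq a\leq n),\\[1mm]
c_{zz'}\,\rho_n=d\otimes 1^{\otimes n}.&
\end{array}\label{room}
\end{equation}
Let $\cR_D$ be the set of the $d\in\cA$ which have a room of order $D$. The
equations are linear in $(\rho,d)$. Right multiplication of the factors $z,z'$
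by $x^*,y$ replaces $d$ by $xdy$, and the exchange of $z$ and $z'$ replaces $d$
by $d^*$. Hence {\it $\cR_D$ is a two-sided ideal stable under the involution}.
This is what will allow us to combine different elements $t$.

Rooms exist in a model made of polynomial matrices. Let $\eta$ be an
indeterminate. Let $\cM=M_\infty(\K[\eta])$, let $V$ be the space of finitely
supported columns over $\K[\eta]$, and let $\cB=\K1\oplus\eta\cM$. For matrices
and columns, contractions are defined by the product $x^{\sf T}y$, where
${\sf T}$ is the transposition. The following statement is a finite version of
Hilbert's hotel. It is proved in the appendix.

\begin{lemma}
For every $D$ there are tensors
$\rho_n\in\cB^{\otimes n}\otimes V\otimes V$, $0\leq n\leq D$, which satisfy
{\rm(\ref{room})} with $d=\eta^M$, where $M=2^{D+1}$.
\end{lemma}

\begin{proposition}
If $\cA$ has no matrix representation, then $\cR_D=\cA$ for every $D$.
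\end{proposition}

\pf The tensors of Lemma 1 involve only the indices $1,\dots,N$ for some $N$.
Send such matrices and columns to $\cF$ by the linear maps
$$\phi(\lambda1+\eta X)=\lambda+\sum_{i,j}{\bf v}_iX_{ij}({\bf h}){\bf v}_j^*,
\qquad \psi(\xi)=\sum_i{\bf v}_i\,\xi_i({\bf h}).$$
Modulo $\cJ$ we have
$$\phi(x)^*\phi(y)=\phi(x^{\sf T}y),\quad
\phi(x)^*\psi(\xi)=\psi(x^{\sf T}\xi),\quad
\psi(\xi)^*\psi(\xi')={\bf h}\cdot(\xi^{\sf T}\xi')({\bf h}).$$
So the images of the $\rho_n$ satisfy (\ref{room}) modulo $\cJ$, with
$d={\bf h}^{M+1}$. These are finitely many identities. By the substitution
rule there is an integer $D'$, depending only on $D$, such that their
expectations for any $h$-frame of length $N$ and order $D'$ give a room for
$h^{M+1}$. Let $m$ be the integer attached to $N$ and $D'$ by Proposition 3. We
conclude that
$$h^{M+1}\in\cR_D\quad\mbox{whenever } t=t^* \mbox{ and } h=h^*\in I_m(t).$$

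Suppose that $\cR_D\neq\cA$. Choose $\mathfrak m\supset\cR_D$ maximal among the
proper ideals stable under the involution. If some $I_m(t)$ were not contained
in $\mathfrak m$, it would contain an element $h\equiv 1\bmod\mathfrak m$.
Replacing $h$ by $(h+h^*)/2$, we would get $h^{M+1}\in\mathfrak m$, which is
absurd. Thus (\ref{capelli}) lies in $\mathfrak m$ for every symmetric $t$.

Symmetric elements of $\cA/\mathfrak m$ lift to symmetric elements of $\cA$,
and (\ref{capelli}) is a nonzero polynomial in $t,y_1,\dots,y_m$. So the
symmetric elements of $\cA/\mathfrak m$ satisfy a polynomial identity. By a
theorem of Amitsur \cite{A}, an algebra with involution with this property
satisfies a polynomial identity itself. By Kaplansky's theorem, a simple
quotient of $\cA/\mathfrak m$ is then finite-dimensional over its center. This
contradicts Proposition 2.\fin

\begin{proposition}
Assume that $\cA$ has no matrix representation. For all $N$ and $D$ there is a
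$1$-frame $u$ of length $N$ and order $D$ such that
$\E[u_1^{\otimes n}]=1^{\otimes n}$ for $n\leq D$.
\end{proposition}

\pf We first check the hypothesis of Proposition 4 for $\cA^{\otimes(n+2)}$.
Call $z,z'$ the two elements of $e$. Let $d\in\cA$ and $w\in\cA^{\otimes n}$.
By Proposition 5 there is a room of order $n$ for $1$. Form the product
$x=\rho_n\cdot(w\otimes1\otimes d)$ in the algebra $\cA^{\otimes(n+2)}$. By
(\ref{room}),
$$c_{zz'}x=d\otimes w,\qquad c_{az}x=c_{az'}x=0,\qquad
c_{ab}x=(1\otimes\rho_{n-2})\cdot(c_{ab}w\otimes1\otimes d).$$
So every compatible family over $\cA$ is a family of contractions.

We now solve (\ref{frame}), with $h=1$, by induction on $n$. Start with
$\mu_0=1$ and $\mu_1(j)=\delta_{j1}$. For fixed $j$, the right-hand sides of
(\ref{frame}) are compatible by the equations in degree $n-2$, so there is a
solution $\mu_n(j)$. For $j=(1,\dots,1)$ we take the solution $1^{\otimes n}$.
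The system of all the equations in degree $n$ is invariant under $S_n$.
Averaging over $S_n$ therefore gives a symmetric solution, and it does not
change $\mu_n(1,\dots,1)$.\fin

It remains to pass from frames to homology. Fix $p$, and let
$$C_n(N)=M_N(\cA)^{\otimes p}\otimes\Lambda^n\fo_N(\cA)$$
be the Chevalley--Eilenberg complex, with boundary $\partial$. It carries a
Cartan operation: the action $L_\kappa$ of $\kappa\in\fo_N(\cA)$ is
$\partial e_\kappa+e_\kappa\partial$, where $e_\kappa$ is, up to sign, the
exterior product by $\kappa$. For an $N'\times N$ matrix $w$ over $\cA$, let
$w_\#:C_n(N)\to C_n(N')$ be the map which applies $x\mapsto wxw^*$ to every
factor. It is defined for every $w$, and it commutes with $\partial$ if
$w^*w=1$. The next statement is an algebraic form of the rotation argument
familiar from Kuiper's theorem \cite{K}.

\begin{proposition}
Let $\cA$ be arbitrary and let $w,w'$ be $N'\times N$ matrices with
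$w^*w=w'^*w'=1$ and $w^*w'=0$. Then $w'_\#-w_\#=\partial H+H\partial$, where
$H$ is given in each degree by a polynomial formula in $w,w'$ and their
adjoints which does not depend on $\cA$.
\end{proposition}

\pf Let $O=\K[c,s]/(c^2+s^2-1)$ and $\Delta=c\,\partial_s-s\,\partial_c$. The
kernel of $\Delta$ on $O$ is $\K$. Hence there is a linear form $\lambda$ on
$O$ with $\lambda(\Delta f)=f(0,1)-f(1,0)$. The matrix $W=cw+sw'$ satisfies
$W^*W=1$, so it defines a chain map $W_\#:C(N)\to C(N')\otimes O$. The matrix
$\kappa=w'w^*-ww'^*$ is skew and $\kappa W=\Delta W$. It follows that
$L_\kappa W_\#=\Delta W_\#$. Applying $\lambda$, we get
$w'_\#-w_\#=L_\kappa\,\lambda(W_\#)$, and we take
$H=e_\kappa\,\lambda(W_\#)$.\fin

\noindent{\bf Proof of Theorem 1.} Let $\iota_{N,N'}:C(N)\to C(N')$ be the
inclusion. Suppose for a moment that $u$ is a row of length $N$ with $u^*u=1$,
over any algebra with involution. Then $u_\#:C(N)\to C(1)$ is a chain map.
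Apply Proposition 7 to the $2N\times N$ matrix $w'=\binom{0}{1_N}$, first with
$w=\binom{1_N}{0}$, and then with the matrix $w$ whose first row is $u$ and
whose other rows vanish. We obtain
\begin{equation}
\partial u_\#=u_\#\partial,\qquad
\iota_{N,2N}-\iota_{1,2N}\,u_\#=\partial H(u)+H(u)\partial,\label{univ}
\end{equation}
with $H(u)$ given by universal polynomial formulas.

In particular (\ref{univ}) holds over $\cF/\cJ$, with ${\bf h}=1$ and
$u=({\bf v}_1,\dots,{\bf v}_N)$. Evaluate it on generic chains, whose factors
are matrices $X$ of constants, or $X-X^*$ for the skew factors. Embed the
exterior powers in the tensor powers and take matrix entries. In degrees
$\leq n+1$ this gives finitely many identities to which the substitution rule
applies.

Now let $u$ be a frame of $\cA$ as in Proposition 6, of sufficiently large
order. Put $r=\E[u_\#]$ and $\bar H=\E[H(u)]$. In degrees $\leq n+1$ we get
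\begin{equation}
\partial r=r\partial,\qquad
\iota_{N,2N}-\iota_{1,2N}\,r=\partial\bar H+\bar H\partial,\qquad
r\,\iota_{1,N}={\rm id}.\label{retr}
\end{equation}
The last identity holds because $u_\#\iota_{1,N}=(u_1)_\#$ is a polynomial of
degree $\leq 2(n+p+1)$ in $u_1$ alone, and $u_1$ has the moments of $1$.

If a cycle $x\in C_n(1)$ is the boundary of $y\in C_{n+1}(N)$, then
$x=\partial ry$. If $x\in C_n(N)$ is a cycle, then it is homologous in $C(2N)$
to the cycle $rx\in C_n(1)$. As $N$ and $n$ are arbitrary, the first assertion
follows. The second follows from the case $p=0$ and the theorem of Loday and
Procesi.\fin

Since the expectations are finite sums, the proof also applies to continuous
cochains. It covers, for example, the unitary Banach--Lie algebra of a unital
$C^*$-algebra without finite-dimensional representation.

\begin{proposition}
Let $\cA$ be a real or complex topological algebra, with jointly continuous
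product and continuous involution, which has no matrix representation. For
every $N$, the restriction of continuous cohomology
$H^*_c(\fo_N(\cA))\to H^*_c(\fo(\cA))$ is an isomorphism.
\end{proposition}

\pf The transposes of $r$ and $\bar H$ preserve continuous cochains. By
(\ref{retr}) the restriction is surjective, and a class of $\fo_{2N}(\cA)$
which vanishes on $\fo(\cA)$ vanishes on $\fo_N(\cA)$. Surjectivity for the
algebra $M_N(\cA)$ shows that every class of $\fo_N(\cA)$ comes from
$\fo_{2N}(\cA)$. This gives injectivity.\fin

Theorem 1 also determines the homology with coefficients in bimodules. Let $P$
be an $\cA$-bimodule with an involution such that $(axb)^*=b^*x^*a^*$. Let
$P^-$ be its skew part, and let $HH^-_*(\cA,P)$ be the $(-1)$-eigenspace of
$\omega$ in its Hochschild homology.

\begin{proposition}
If $\cA$ has no matrix representation, then
$$H_*(\fo(\cA),P^-)\simeq H_*(\fo(\cA))\otimes HH^-_*(\cA,P).$$
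\end{proposition}

\pf The algebra $\cA\oplus P$ with $P^2=0$ has no matrix representation. Apply
Theorem 1 to it and keep the part which is linear in $P$. In
$H_{n+1}(\fo(\cA)\ltimes P^-)$ this part is $H_n(\fo(\cA),P^-)$. In the cyclic
complex of $\cA\oplus P$ it is the Hochschild complex of $P$.\fin

\section{Connection with the basic cohomology: Invariant polynomials and
primitive parts}

Let $\mathcal I_S(\fo(\cA))$ be the algebra of invariant polynomials on
$\fo(\cA)$. The involution acts on $T=\cA/[\cA,\cA]$. For $j\geq1$ put
$$T_j=\{y\in T\mid y^*=(-1)^jy\}.$$
We write $[x]\in T$ for the class of an element of $\cA$, or of the trace of a
matrix. If $x$ is skew, then $[x^j]\in T_j$. Give $T_j$ the weight $j$, and let
$\mathcal P^n$ be the space of polynomial functions of weight $n$ on
$T_1\oplus\dots\oplus T_n$. The following is the main theorem of invariant
theory for $\fo(\cA)$.

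\begin{theorem}
Assume that $\cA$ has no matrix representation. Every homogeneous invariant
polynomial of degree $n$ on $\fo(\cA)$ is of the form
$x\mapsto F([x],[x^2],\dots,[x^n])$ for a unique $F\in\mathcal P^n$. Thus
$\mathcal I_S(\fo(\cA))\simeq\bigoplus_n\mathcal P^n$.
\end{theorem}

\pf Let $G=(\mathbb Z/2)^n\rtimes S_n$ act on $\cA^{\otimes n}$ by permutations
and by $a\mapsto-a^*$ in each factor. This action commutes with $\fo(\cA)$, and
its space of coinvariants is the $n$-th symmetric power of $\fo(\cA)$. Let
$Q=H_0(\fo_\infty(\cA),M_\infty(\cA)^{\otimes n})$. By Theorem 1, the invariant
polynomials of degree $n$ form the dual of $Q_G$.

The space $Q$ is computed by classical invariant theory, as in \cite{LP}. A
perfect matching $\pi$ of the $2n$ indices of $n$ matrices $x_1,\dots,x_n$
arranges these matrices in $\ell(\pi)$ cycles. Orient the cycles. Each of them
gives a class $[y_1\cdots y_j]$, where every $y_i$ is some $x_a$ or $x_a^*$.
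This defines a map $\tr_\pi:Q\to T^{\otimes\ell(\pi)}$. We claim that
$\bigoplus_\pi\tr_\pi$ is bijective.

Call $\pi$-monomial a tensor product of matrices $aE_{ij}$ in which two indices
are equal exactly when they are matched by $\pi$. On the span of the
$\pi$-monomials, $\tr_\pi$ is onto and the other $\tr_{\pi'}$ vanish. This
proves surjectivity. For $N>2n$, the matchings give a basis of the invariant
linear forms of $\fo_N(\K)$ on $(\K^N)^{\otimes 2n}$ \cite{W}. Hence the
monomials span $Q$, and their classes do not depend on the names of the
indices.

After applying an element of $G$, we may assume that $\pi$ matches column
indices with row indices. Let $i$ be an index of a $\pi$-monomial and let $k$
be an unused index. Replace the row index $i$ by $k$, and act by
$bE_{ik}-b^*E_{ki}$. The result vanishes in $Q$, and this gives
$$\cdots\otimes abE_{\bullet i}\otimes a'E_{i\bullet}\otimes\cdots\ \equiv\
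\cdots\otimes aE_{\bullet i}\otimes ba'E_{i\bullet}\otimes\cdots .$$
For a cycle of length one it allows us to replace $abE_{ii}$ by $baE_{ii}$. So
the map $\cA^{\otimes n}\to Q$ given by the $\pi$-monomials factors through
$T^{\otimes\ell(\pi)}$. This proves the claim.

The $G$-orbit of a matching is determined by the numbers $m_j$ of its cycles of
length $j$. Its stabilizer is generated by the permutations of cycles of equal
length and by the rotations and reflections of each cycle. A rotation acts
trivially on $T$, and a reflection of a cycle of length $j$ acts by
$y\mapsto(-1)^jy^*$. Therefore
$$Q_G\simeq\bigoplus_{\sum jm_j=n}\ \bigotimes_jS^{m_j}(T_j).$$
For skew $x$, the components of $x^{\otimes n}$ are the $\prod_j[x^j]^{m_j}$,
up to nonzero constants. The theorem follows by duality.\fin

For $\cA=\cB\times\cB^{op}$, where $\cB$ is now any unital algebra without
matrix representation, every $T_j$ is a copy of $\cB/[\cB,\cB]$. Over
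$\mathbb R$ or $\mathbb C$, Theorem 2 and the theorem of \cite{DM} thus give
$H_B^{2n}(\cB)\simeq\mathcal P^n$. On this class of algebras the basic
cohomology is Morita invariant, and it reduces to $\K$ exactly when there is no
nonzero trace.

We can now identify the primitive classes which come from invariant
polynomials. Let $\theta$ be the identity of $\fo(\cA)$, regarded as a
$1$-cochain with values in $\cA$. Up to normalization, the Cartan map sends an
invariant polynomial $F$ of degree $j$, written as a symmetric multilinear
form, to the class of $F(\theta,\theta^2,\dots,\theta^2)$ in
$H^{2j-1}(\fo(\cA))$. Let $S$ denote the periodicity operator of Connes.

\begin{proposition}
Assume that $\cA$ has no matrix representation. The Cartan map vanishes on the
polynomials of Theorem 2 which are of order at least two in the $[x^i]$. If
$\tau$ is a trace with $\tau(a^*)=(-1)^j\tau(a)$, then the image of $\tau(x^j)$
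is nonzero if and only if $S^{j-1}\tau\neq0$ in $HC^{2j-2}(\cA)$.
\end{proposition}

\pf The cochain $[\theta^{2i}]$ vanishes for $i\geq1$, since $\theta^{2i}$ is
half the graded commutator of $\theta$ and $\theta^{2i-1}$. This proves the
first assertion. The image of $\tau(x^j)$ is the class of
$\tau(\theta^{2j-1})$. Up to a nonzero factor, this is the antisymmetrization
of the cyclic cocycle $\tau(a_0\cdots a_{2j-2})$. That cocycle represents a
nonzero multiple of $S^{j-1}\tau$, and $\omega$ acts on it by $-1$. By Theorem
1, antisymmetrization is injective on the dual of $HD^-_{2j-2}(\cA)$.\fin

Unlike in the reductive case, the primitive classes need not come from
invariant polynomials. Take the Weyl algebra $\cA_n$ of polynomial differential
operators in $n\geq1$ variables, with the formal adjoint $x_i^*=x_i$,
$\partial_i^*=-\partial_i$. Its Hochschild homology is one-dimensional and lies
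in degree $2n$. It is spanned by the normalized cycle obtained from
$(1,x_1,\partial_1,\dots,x_n,\partial_n)$ by antisymmetrizing the last $2n$
entries \cite{FT2}. On this cycle $\omega=(-1)^n$. The cyclic homology is
therefore one-dimensional in the degrees $2n+2i$, $i\geq0$, and vanishes in the
others. These lines are identified by $S$, which anticommutes with $\omega$
\cite[\S 5.2]{L}. So $\omega=(-1)^{n+i}$ on $HC_{2n+2i}(\cA_n)$. For the Lie
algebra of skew-adjoint differential operators, Theorems 1 and 2 give
$$H^*(\fo(\cA_n))=\Lambda(\xi_j\mid j\equiv3\bmod4,\ j>2n),\qquad
\mathcal I_S(\fo(\cA_n))=\K,$$
with $\xi_j$ of degree $j$.

\section*{Appendix: Proof of Lemma 1}

We first check the hypothesis of Proposition 4 for
$X_1=\dots=X_n=\cM$ and $X_z=X_{z'}=V$. The spaces $Y_e$ are $\cM$, $V$ or
$\K[\eta]$. Let $e=\{a<b\}$, $d$ and $w$ be given, and choose $N$ larger than
all the matrix and column indices which occur in $d$ and $w$. If $d$ is a
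matrix or a column, put $\sigma=\sum_{i\leq N}E_{N+i,i}$. If $d\in\K[\eta]$,
let $\sigma$ be the basis column of index $N+1$. Let $x$ be obtained from $w$
by placing $\sigma$ in the factor $a$ and $\sigma d$ in the factor $b$. Then
$c_ex=d\otimes w$. The two new factors use only rows which do not occur in
$w$, so their contractions with the old factors vanish. The third condition is
clear.

We look for the $\rho_n$ in the form
$$\rho_n=\sum_{S\subset[n]}\nu_S,\qquad [n]=\{1,\dots,n\}.$$
Here $\nu_j\in(\eta\cM)^{\otimes j}\otimes V\otimes V$, and $\nu_S$ is
$\nu_{|S|}$ with its matrix factors placed in order at the positions $S$ and
with $1$ at the other positions of $[n]$. For $n\geq1$ we impose the equations
$c_e\nu_n=\delta_e$, where
\begin{equation}
\begin{array}{ll}
\delta_{ab}=-c_{ab}(\nu_{[n]\setminus a}+\nu_{[n]\setminus b})
&\quad(1\leq a<b\leq n),\\[1mm]
\delta_{a\zeta}=-c_{a\zeta}\,\nu_{[n]\setminus a}
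&\quad(1\leq a\leq n,\ \zeta=z,z'),\\[1mm]
\delta_{zz'}=0.&
\end{array}\label{nu}
\end{equation}
We also require every factor of $\nu_n$ to be divisible by $\eta^{2^{D-n}}$.
We start with $\nu_0=\xi\otimes\xi$, where $\xi$ is $\eta^{2^D}$ times the
first basis column. Then $c_{zz'}\nu_0=\eta^M$.

Let $1\leq n\leq D$. Suppose that $\nu_0,\dots,\nu_{n-1}$ have been constructed
and that $\rho_0,\dots,\rho_{n-1}$ satisfy (\ref{room}). Denote by $\tau_e$ the
right-hand sides of (\ref{room}) for $\rho_n$, and put
$\rho'=\sum_{S\neq[n]}\nu_S$. Then
\begin{equation}
\tau_e-c_e\rho'=\delta_e\quad\mbox{for every pair } e.\label{defect}
\end{equation}
To see this for $e=\{a,b\}\subset[n]$, group the subsets according to their
intersection $U$ with $[n]\setminus e$. The terms $c_{ab}\nu_U$ add up to
$1\otimes\rho_{n-2}=\tau_e$. For $U\neq[n]\setminus e$, the sum
$c_{ab}(\nu_{U\cup a}+\nu_{U\cup b}+\nu_{U\cup e})$ vanishes by the equations
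for $\nu_{|U|+2}$. The two remaining terms give $-\delta_e$. For
$e=\{a,\zeta\}$, the terms $c_e\nu_U$ and $c_e\nu_{U\cup a}$ cancel in the same
way, except for $U=[n]\setminus a$. For $e=\{z,z'\}$ only $S=\emptyset$
contributes, and it gives $\tau_e$.

The family $(\tau_e)$ is compatible. Indeed, let $e$ and $f$ be disjoint. If
both lie in $[n]$, the two double contractions equal
$1\otimes1\otimes\rho_{n-4}$. If one of them is $\{z,z'\}$, both equal the
tensor with $\eta^M$ in the factor of this pair and $1$ elsewhere. In the other
cases both vanish. By (\ref{defect}), the family $(\delta_e)$ is compatible
too.

Put $s=2^{D-n}$. By (\ref{nu}), every factor of $\delta_e$ is a factor of
$\nu_{n-1}$, possibly transposed. So the adjoined unit does not occur in
$\delta_e$, and all its factors are divisible by $\eta^{2s}$. Divide the factor
$Y_e$ by $\eta^{2s}$ and each of the other factors by $\eta^s$. The resulting
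family is still compatible, because multiplication by $\eta$ is injective. By
Proposition 4 it is the family of contractions of an element of
$\cM^{\otimes n}\otimes V\otimes V$. Multiply every factor of this element by
$\eta^s$, and call the result $\nu_n$. It has the required divisibility, and
$c_e\nu_n=\delta_e$ for all $e$. By (\ref{defect}), $\rho_n=\rho'+\nu_n$
satisfies (\ref{room}). The induction is complete.\fin

\end{document}
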